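\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[bookmarks=false]{hyperref}
\hypersetup{hidelinks}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{Below the Exponent $d/2$ in the Erd\H{o}s--Falconer Distance Problem on Spheres over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be an odd prime power, let $d\ge3$ be odd, and let $S$ be a sphere of nonzero radius for a non-degenerate quadratic form on $\F_q^d$. Hart, Iosevich, Koh and Rudnev proved that a set $E\subset S$ with $|E|\ge Cq^{d/2}$ determines a positive proportion of all distances. We lower the exponent and strengthen the conclusion. For every $\varepsilon>0$, if $q$ is large and
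\[
|E|\ge C_\varepsilon\, q^{\frac d2-\frac16},
\]
then all but $\varepsilon|E|$ points of $E$ determine at least $(1-\varepsilon)q$ distances to $E$.

The result holds over every finite field of odd order, and the constants do not depend on the dimension. It follows from an equidistribution estimate for the distances between two spherical sets. In dimension three, we count reflections by viewing $\mathrm{PGL}_2(\F_q)$ as a subset of a projective space with a polarity. In higher dimensions, we average over totally isotropic subspaces.
\end{abstract}

\section{Introduction}

Distance problems ask how large a set must be before it is forced to determine many distances. Erd\H{o}s posed the question for finite subsets of $\mathbb{R}^d$. In Falconer's version, size is measured by Hausdorff dimension, and the expected threshold for a distance set of positive measure is $d/2$. A proof of Falconer's conjecture has recently been announced \cite{OAI26}.

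Over finite fields, the subject goes back to Bourgain, Katz and Tao \cite{BKT04} and to Iosevich and Rudnev \cite{IR07}. Let $q$ be an odd prime power and let $x\cdot y$ be a non-degenerate symmetric bilinear form on $\F_q^d$. Put $Q(x)=x\cdot x$. For $E\subset\F_q^d$ and $x\in\F_q^d$, write
\[
\Delta_x(E)=\{Q(x-y):\ y\in E\},
\qquad
\Delta(E)=\bigcup_{x\in E}\Delta_x(E).
\]
The point $x$ is called the pin. Iosevich and Rudnev showed that $|E|\ge Cq^{(d+1)/2}$ implies $|\Delta(E)|\gg q$, and this exponent is optimal when $d$ is odd \cite{HIKR11}.

More is true in even dimensions. In the plane, the exponent $\frac43$ was obtained in \cite{BHIPR17,CEHIK12}, and for pinned distances in \cite{HLR16}. Over prime fields it was lowered to $\frac54$ in \cite{MPPRS22}. Zhang \cite{Z26} proved that the planar gain persists in every even dimension, which gives the exponent $\frac d2+\frac13$. Pham, Shen and Xue \cite{PSX26} gave a geometric reduction from even dimensions to the plane. For further developments, see \cite{HT26,PSTX26,PX26}.

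This paper concerns sets that lie on a sphere
\[
S_a=\{x\in\F_q^d:\ Q(x)=a\},\qquad a\in\F_q^\times .
\]
The spherical problem was studied by Hart, Iosevich, Koh and Rudnev \cite{HIKR11} for the standard form. They proved, for $d\ge 3$, that a subset $E$ of the unit sphere with $|E|\ge Cq^{d/2}$ satisfies $|\Delta(E)|\gg q$. For even $d$, they showed that the same hypothesis gives all distances, and that the exponent $\frac d2$ is sharp for this conclusion. For odd $d$, obtaining all distances requires the exponent $\frac{d+1}2$. This leaves open whether $\frac d2$ is the true threshold for a positive proportion of the distances when $d$ is odd. To our knowledge, no smaller exponent has appeared. The results of the preceding paragraph do not provide one, because applying them in $\F_q^{d+1}$ gives exponents above $\frac{d+1}2$.

We show that $\frac d2$ is not the threshold in any odd dimension. From now on $d=2m+1$ with $m\ge1$, so that $m+\frac13=\frac d2-\frac16$.

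\begin{theorem}\label{mainthm}
For every $0<\varepsilon<1$ there are constants $C_\varepsilon$ and $q_\varepsilon$ with the following property. Let $q\ge q_\varepsilon$ be an odd prime power, let $m\ge1$, and let $S_a$ be a sphere of nonzero radius for a non-degenerate quadratic form on $\F_q^{2m+1}$. If $E\subset S_a$ and $|E|\ge C_\varepsilon q^{m+\frac13}$, then
\[
|\Delta_x(E)|\ge(1-\varepsilon)q
\]
for all but at most $\varepsilon|E|$ points $x\in E$.
\end{theorem}

Taking $\varepsilon=\frac12$, and noting that bounded $q$ is trivial, we obtain the following statement in the setting of \cite{HIKR11}.

\begin{corollary}
There is an absolute constant $C$ such that, for all odd $q$ and all odd $d\ge3$, every subset $E$ of the sphere $x_1^2+\dots+x_d^2=1$ in $\F_q^d$ with $|E|\ge Cq^{\frac d2-\frac16}$ satisfies $|\Delta(E)|\gg q$.
\end{corollary}

Thus the exponent drops from $\frac32$ to $\frac43$ on the sphere in $\F_q^3$, and from $\frac52$ to $\frac73$ on the sphere in $\F_q^5$. We do not determine the optimal exponent. An example at the end of the paper shows that it is at least $m$, so a gap of $\frac13$ remains.

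Theorem~\ref{mainthm} is a consequence of a quantitative result for two sets, which may lie on different spheres. For a nonempty set $E$, let
\[
\delta(x,E)=\sum_{t\in\F_q}\left|\frac{|\{y\in E:\ Q(x-y)=t\}|}{|E|}-\frac1q\right|.
\]
This is the $\ell^1$ distance between the distribution of the distances from $x$ and the uniform distribution on $\F_q$.

\begin{theorem}\label{thm-equi}
There is an absolute constant $C$ such that, for all odd prime powers $q$, all $m\ge1$, all $a,b\in\F_q^\times$, and all nonempty sets $E\subset S_a$ and $F\subset S_b$ in $\F_q^{2m+1}$,
\[
\frac1{|F|}\sum_{x\in F}\delta(x,E)
\le
C\left[
\left(\frac{q^{3m+1}}{|E|^2|F|}\right)^{\frac14}
+\left(\frac{q^{m}}{|E|}\right)^{\frac12}
+\left(\frac{q^{m-1}}{|F|}\right)^{\frac14}
+q^{-\frac12}
\right].
\]
\end{theorem}

The proof has two steps. In dimension three, two points at the same distance from a pin are, apart from degenerate cases, exchanged by a reflection that fixes the pin. The problem therefore reduces to a second moment estimate over reflections. This strategy is due to Hanson, Lund and Roche-Newton \cite{HLR16} in the plane. On the sphere, we prove the required estimate by identifying reflections with the involutions of $\mathrm{PGL}_2(\F_q)$. We then combine a polarity of projective three-space with the quasirandomness of the group, in the sense of Gowers \cite{G08}.

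In higher dimensions, we pass to $R^\perp/R$ for a random totally isotropic subspace $R$. The use of such quotients for distance problems in even-dimensional affine space comes from \cite{PSX26,PSTX26}. On the sphere, every non-degenerate pair of points lies in $R^\perp$ with exactly the same probability. This allows us to transfer equidistribution, and not only the size of the distance set.

Section~\ref{pre} contains the estimates for polarities, reflections and isotropic subspaces. Section~\ref{main} proves both theorems. All constants implied by $\ll$ and $\gg$ in the proofs are absolute.

\section{Preliminaries}\label{pre}

We use the basic theory of quadratic forms over finite fields of odd order; see \cite{LN97,T92}. In particular, we use Witt's theorem and the fact that $|S_a|=q^{2m}\pm q^m$ for $a\ne0$ in dimension $2m+1$. Norms and inner products of functions are taken with respect to counting measure, and $J$ is the all-one matrix.

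We start with a standard eigenvalue computation.

\begin{lemma}\label{lem-pol}
Let $n\ge2$, and let $\beta$ be a non-degenerate symmetric bilinear form on $\F_q^{n+1}$. Let $M$ be the $0$--$1$ matrix, indexed by the points of $\mathrm{PG}(n,q)$, with $M_{uv}=1$ if and only if $\beta(u,v)=0$. Then
\[
M^2=q^{n-1}I+\frac{q^{n-1}-1}{q-1}J,
\qquad
\|M-\kappa J\|\le q^{\frac{n-1}2},
\]
where $\kappa=\frac{q^n-1}{q^{n+1}-1}<\frac1q$ and $\|\cdot\|$ is the operator norm.
\end{lemma}

\begin{proof}
A hyperplane has $\frac{q^n-1}{q-1}$ points, and two distinct hyperplanes share $\frac{q^{n-1}-1}{q-1}$ points. This gives the formula for $M^2$. The symmetric matrix $M-\kappa J$ annihilates the constant vectors, and its square acts as $q^{n-1}$ on their orthogonal complement.
\end{proof}

The first application is the known bound for a single dot product; see \cite{HIKR11}.

\begin{lemma}\label{lem-dot}
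For $X,Y\subset\F_q^{2m+1}$ and $t\in\F_q^\times$, we have
\[
|\{(x,y)\in X\times Y:\ x\cdot y=t\}|\le\frac{|X||Y|}{q}+q^m\sqrt{|X||Y|}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-pol} with $n=2m+1$ to the form $\beta((x,s),(y,s'))=x\cdot y-tss'$. Pair the matrix with the indicator vectors of the sets $\{(x,1):x\in X\}$ and $\{(y,1):y\in Y\}$.
\end{proof}

The next three lemmas concern dimension three. After multiplication by a nonzero scalar, every non-degenerate ternary form is isometric to $Q(x)=-\det x$ on the space of $2\times2$ matrices of trace zero. We work in this model, in which
\[
xy+yx=2(x\cdot y)I,\qquad x^2=Q(x)I.
\]
The group $G=\mathrm{PGL}_2(\F_q)$ acts by conjugation and preserves $Q$. It acts on functions on $S_a$ by $(gu)(y)=u(g^{-1}yg)$.

Let $\cI\subset G$ be the set of elements represented by matrices of trace zero. Equivalently, $\cI$ is the set of non-isotropic points of the projective plane of our three-dimensional space. For $v\in\cI$, the reflection
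\[
\sigma_v(y)=y-\frac{2\,v\cdot y}{Q(v)}\,v
\]
satisfies
\begin{equation}\label{eq-refl}
v^{-1}yv=-\sigma_v(y).
\end{equation}

\begin{lemma}\label{lem-inv}
Let $\kappa=\frac{q^3-1}{q^4-1}$. For every finite-dimensional unitary representation $\pi$ of $G$,
\[
\Big\|\sum_{v\in\cI}\pi(v)-\kappa\sum_{g\in G}\pi(g)\Big\|\le q.
\]
\end{lemma}

\begin{proof}
Every irreducible representation occurs in the right regular representation, so it suffices to treat the latter. There the operator has matrix $\big(1_{\cI}(g^{-1}h)-\kappa\big)_{g,h\in G}$.

Regard $G$ as a set of points in the projective space $\mathrm{PG}(3,q)$ of all $2\times2$ matrices. The form
\[
\beta(g,h)=\tr(\adj(g)h)=\det(g+h)-\det g-\det h
\]
is symmetric and non-degenerate, and $g^{-1}h\in\cI$ if and only if $\beta(g,h)=0$. Our matrix is thus a principal submatrix of the matrix $M-\kappa J$ in Lemma~\ref{lem-pol} with $n=3$.
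\end{proof}

\begin{lemma}\label{lem-qr}
Let $a\ne0$, and let $u,u'$ be real functions on $S_a$, each with sum zero. Then
\[
\sum_{g\in G}\langle u,gu'\rangle=0,
\qquad
\sum_{g\in G}\langle u,gu'\rangle^2\le2q(q+1)\|u\|_2^2\|u'\|_2^2.
\]
\end{lemma}

\begin{proof}
Every $y\in S_a$ has characteristic polynomial $X^2-a$, which has distinct roots. Hence $S_a$ is a single conjugacy class of $\mathrm{GL}_2(\F_q)$. The centralizer of $y$ is isomorphic to $(\F_q^\times)^2$ or to $\F_{q^2}^\times$, and the determinant maps it onto $\F_q^\times$. It follows that $\mathrm{SL}_2(\F_q)$ is transitive on $S_a$. Transitivity gives the first assertion.

Decompose the space of complex functions on $S_a$ with sum zero into mutually orthogonal irreducible $G$-modules $U_i$. No $U_i$ contains a nonzero vector fixed by $\mathrm{SL}_2(\F_q)$. By a theorem of Frobenius, every nontrivial irreducible representation of $\mathrm{SL}_2(\F_q)$ has degree at least $\frac{q-1}2$; see \cite[Section 5.2]{FH91}. Thus $\dim U_i\ge\frac{q-1}2$.

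Let $u_i$ and $u_i'$ be the components of $u$ and $u'$ in $U_i$. Since $|G|=q(q^2-1)$, the Schur orthogonality relations give
\[
\sum_{g\in G}|\langle u_i,gu_i'\rangle|^2
=\frac{|G|}{\dim U_i}\|u_i\|_2^2\|u_i'\|_2^2
\le2q(q+1)\|u_i\|_2^2\|u_i'\|_2^2.
\]
To finish, apply the triangle inequality in $\ell^2(G)$ and use $\sum_i\|u_i\|_2\|u_i'\|_2\le\|u\|_2\|u'\|_2$.
\end{proof}

Together, these two lemmas control the correlation of a function with its reflections.

\begin{lemma}\label{lem-W}
Let $a,b\ne0$, and let $u$ be a real function on $S_a$ with sum zero. For $v\in\cI$ and $x\ne0$, put
\[
w(v)=\sum_{y\in S_a}u(y)u(\sigma_vy),
\qquad
W(x)=\sum_{\substack{v\in\cI\\ v\cdot x=0}}w(v).
\]
Then
\[
\sum_{x\in S_b}W(x)^2\le10q^2\|u\|_2^4.
\]
\end{lemma}

\begin{proof}
Let $u'(y)=u(-y)$. By \eqref{eq-refl}, we have $w(v)=\langle u,vu'\rangle$. Lemmas~\ref{lem-inv} and~\ref{lem-qr} give
\[
\Big|\sum_{v\in\cI}w(v)\Big|\le q\|u\|_2^2.
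\]
Next, $w(v)^2=\langle u\otimes u,\,v(u'\otimes u')\rangle$. We apply Lemma~\ref{lem-inv} to the tensor square, and then Lemma~\ref{lem-qr}. Since $\kappa<\frac1q$, this yields
\[
\sum_{v\in\cI}w(v)^2
\le q\|u\|_2^4+\kappa\sum_{g\in G}\langle u,gu'\rangle^2
\le(3q+2)\|u\|_2^4
\le4q\|u\|_2^4.
\]

Extend $w$ by zero to the whole projective plane. Then $W=Mw$, where $M$ is the matrix of Lemma~\ref{lem-pol} with $n=2$. As $M^2=qI+J$, we obtain
\[
\|Mw\|_2^2=q\sum_vw(v)^2+\Big(\sum_vw(v)\Big)^2\le5q^2\|u\|_2^4.
\]
Each projective point is represented by at most two vectors of $S_b$, and the lemma follows.
\end{proof}

We return to dimension $2m+1$. Let $R$ be chosen uniformly at random among the totally isotropic subspaces of dimension $m-1$. Set
\[
\rho=q^{1-m},
\qquad
p=\frac{q^2-1}{q^{2m}-1}.
\]
Note that $\frac89\rho^2\le p\le\rho^2$. The form descends to a non-degenerate form on the three-dimensional space $R^\perp/R$. We call a pair $(x,y)$ \emph{degenerate} if $(x\cdot y)^2=Q(x)Q(y)$.

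\begin{lemma}\label{lem-prob}
Let $x$ and $y$ be non-isotropic vectors.
\begin{enumerate}
\item[(i)] We have $\Prob(y\in R^\perp)\le2\rho$.
\item[(ii)] If $(x,y)$ is not degenerate, then $\Prob(x,y\in R^\perp)=p$.
\item[(iii)] If $x$ and $y$ are linearly independent, then $\Prob(x,y\in R^\perp)\le6\rho^2$.
\item[(iv)] If $v\in y^\perp$ is nonzero and isotropic, then $\Prob(y\in R^\perp,\ v\in R)\le3\rho q^{-m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m=1$ we have $R=0$ and $\rho=p=1$, and all four claims are trivial. Assume that $m\ge2$.

Let $a=Q(y)$. By Witt's theorem, the probability in (i) is the same for all $y\in S_a$. The set $S_a\cap R^\perp$ is the preimage of a sphere in $R^\perp/R$, so it has at most $q^{m-1}(q^2+q)$ points. Therefore
\[
\Prob(y\in R^\perp)\le\frac{q^{m-1}(q^2+q)}{q^{2m}-q^m}\le2\rho.
\]

A non-degenerate space of dimension $2n+1$ contains exactly
\[
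\prod_{i=0}^{k-1}\frac{q^{2n-2i}-1}{q^{i+1}-1}
\]
totally isotropic subspaces of dimension $k$. In (ii), the space $\langle x,y\rangle^\perp$ is non-degenerate of dimension $2m-1$, and the event says that $R$ lies in it. Taking $k=m-1$, we find that the probability equals
\[
\frac{\prod_{j=1}^{m-1}(q^{2j}-1)}{\prod_{j=2}^{m}(q^{2j}-1)}=p.
\]

For (iii) and (iv), condition on the event $R\subset y^\perp$. The space $y^\perp$ is non-degenerate of dimension $2m$. Its number of nonzero isotropic vectors is
\[
q^{2m-1}-1\pm(q^m-q^{m-1})\ge\tfrac23q^{2m-1},
\]
and the stabilizer of $y$ permutes these vectors transitively. Fewer than $q^{m-1}$ of them lie in $R$. Fewer than $2q^m$ of them lie in $R^\perp$, because $(R^\perp\cap y^\perp)/R$ is a non-degenerate plane and so has at most $2q-1$ isotropic vectors. Hence every nonzero isotropic vector $v\in y^\perp$ satisfies
\[
\Prob(v\in R\mid R\subset y^\perp)\le\tfrac32q^{-m},
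\qquad
\Prob(v\in R^\perp\mid R\subset y^\perp)\le3\rho.
\]
The first bound and (i) give (iv).

For (iii), we may assume by (ii) that $(x,y)$ is degenerate. Then $v=x-\frac{x\cdot y}{Q(y)}y$ is a nonzero isotropic vector in $y^\perp$, and the second bound and (i) apply.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{main}

Fix $a,b\in\F_q^\times$. For $x\in S_b$ and $y\in S_a$ we have
\[
Q(x-y)=a+b-2\,x\cdot y,
\]
so we may work with dot products instead of distances. For nonnegative functions $e$ on $S_a$ and $f$ on $S_b$, define
\begin{align*}
\mu_x(t)&=\sum_{y:\ x\cdot y=t}e(y),\\
D(f,e)&=\sum_{x\in S_b}f(x)\sum_{t\in\F_q}\Big|\mu_x(t)-\frac{\|e\|_1}{q}\Big|,\\
\tau(f,e)&=\sum_{(x,y)\text{ degenerate}}f(x)e(y).
\end{align*}
We first bound $D(f,e)$ in dimension three. Weights are allowed because the later passage to $R^\perp/R$ creates multiplicities.

\begin{proposition}\label{prop-3d}
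For every non-degenerate quadratic form in dimension three,
\[
D(f,e)\le
2q\,\|f\|_1^{\frac12}\|f\|_2^{\frac12}\|e\|_2
+4q^{-\frac12}\|f\|_1\|e\|_1
+3\big(\|f\|_1\|e\|_1\,\tau(f,e)\big)^{\frac12}.
\]
\end{proposition}

\begin{proof}
Multiplying the form, $a$ and $b$ by a common nonzero scalar changes neither side. We may therefore use the matrix model of Section~\ref{pre}. Put
\[
L=\|e\|_1,
\qquad
u=e-\frac{L}{|S_a|},
\qquad
\Theta=\{t\in\F_q:\ t^2\ne ab\},
\qquad
\tau_x=\sum_{t\notin\Theta}\mu_x(t).
\]
Let $w$ and $W$ be the functions attached to $u$ in Lemma~\ref{lem-W}. Note that $\|u\|_2\le\|e\|_2$.

Fix $x\in S_b$. Suppose that $y,y'\in S_a$ satisfy $x\cdot y=x\cdot y'=t\in\Theta$. We claim that $y'=\sigma_vy$ for some $v\in\cI$ with $v\cdot x=0$. Write
\[
y=\tfrac tb\,x+z,\qquad y'=\tfrac tb\,x+z',
\]
where $z,z'\in x^\perp$ and $Q(z)=Q(z')=a-\frac{t^2}b\ne0$.

If $z=z'$, take for $v$ the point orthogonal to the non-degenerate plane $\langle x,z\rangle$. If $z\ne z'$, take $v=z-z'$, which is orthogonal to $z+z'$. If this $v$ were isotropic, its orthogonal complement in the non-degenerate plane $x^\perp$ would be $\langle v\rangle$. Then $z+z'$, and hence $z$, would lie in $\langle v\rangle$, contrary to $Q(z)\ne0$. So $v$ is non-isotropic. Since $Q(v)=2\,v\cdot y$, we get $\sigma_vy=y-v=y'$. This proves the claim.

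The pair $(y,v)$ determines $y'$, and $e$ is nonnegative. The claim therefore gives
\[
\sum_{t\in\Theta}\mu_x(t)^2
\le\sum_{\substack{v\in\cI\\ v\cdot x=0}}\ \sum_{y\in S_a}e(y)e(\sigma_vy)
=\sum_{\substack{v\in\cI\\ v\cdot x=0}}\Big(w(v)+\frac{L^2}{|S_a|}\Big)
\le W(x)+\frac{q+1}{q(q-1)}L^2.
\]
Since $\sum_{t\in\Theta}\mu_x(t)=L-\tau_x$ and $|\Theta|\le q$, it follows that
\[
\sum_{t\in\Theta}\Big(\mu_x(t)-\frac Lq\Big)^2
\le W(x)+\frac{2L^2}{q(q-1)}+\frac{2L\tau_x}{q}.
\]
By the Cauchy--Schwarz inequality,
\[
\sum_{t\in\Theta}\Big|\mu_x(t)-\frac Lq\Big|
\le\big(q|W(x)|\big)^{\frac12}+2Lq^{-\frac12}+(2L\tau_x)^{\frac12}.
\]
At most two values of $t$ lie outside $\Theta$. They contribute at most $\tau_x+\frac{2L}q$, and $\tau_x\le(L\tau_x)^{1/2}$. Hence
\begin{equation}\label{eq-pin}
\sum_{t\in\F_q}\Big|\mu_x(t)-\frac Lq\Big|
\le\big(q|W(x)|\big)^{\frac12}+4Lq^{-\frac12}+3(L\tau_x)^{\frac12}.
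\end{equation}

Multiply \eqref{eq-pin} by $f(x)$ and sum over $x\in S_b$. For the first term, two applications of the Cauchy--Schwarz inequality and Lemma~\ref{lem-W} give
\begin{align*}
\sum_{x\in S_b}f(x)\big(q|W(x)|\big)^{\frac12}
&\le q^{\frac12}\|f\|_1^{\frac12}\|f\|_2^{\frac12}\Big(\sum_{x\in S_b}W(x)^2\Big)^{\frac14}\\
&\le10^{\frac14}\,q\,\|f\|_1^{\frac12}\|f\|_2^{\frac12}\|e\|_2.
\end{align*}
For the last term, use the Cauchy--Schwarz inequality and $\sum_xf(x)\tau_x=\tau(f,e)$.
\end{proof}

Now let $E\subset S_a$ and $F\subset S_b$ be subsets of $\F_q^{2m+1}$. For a point $\bar y\in R^\perp/R$, let $e_R(\bar y)$ be the number of points of $E\cap R^\perp$ in the coset $\bar y$. Define $f_R$ from $F$ in the same way. These functions are supported on the spheres of radii $a$ and $b$ in $R^\perp/R$. Put
\[
A=\rho|E|,\qquad B=\rho|F|,
\]
and let $Z$ be the number of degenerate pairs in $F\times E$.

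\begin{lemma}\label{lem-mom}
Assume that $A\ge q$ and $B\ge1$. Then
\begin{gather*}
\Ex\|e_R\|_1^2\ll A^2,\qquad \Ex\|e_R\|_2^2\ll A+\frac{A^2}{q^2},\\
\Ex\|f_R\|_1^2\ll B^2,\qquad \Ex\|f_R\|_2^2\ll B+\frac{B^2}{q^2},\\
\rho^2Z+\Ex\,\tau(f_R,e_R)\ll\frac{AB}{q}+q\sqrt{AB}.
\end{gather*}
\end{lemma}

\begin{proof}
At most $2|E|$ pairs in $E^2$ are linearly dependent. Parts (i) and (iii) of Lemma~\ref{lem-prob} therefore give
\[
\Ex\|e_R\|_1^2\le6A^2+4A.
\]

The quantity $\|e_R\|_2^2$ counts the pairs $y,y'\in E\cap R^\perp$ with $y'-y\in R$. If such a pair has $y\ne y'$, then $Q(y'-y)=0$. Thus $y\cdot y'=a$, and $y'-y$ is a nonzero isotropic vector in $y^\perp$. By Lemma~\ref{lem-dot} and parts (i) and (iv) of Lemma~\ref{lem-prob},
\[
\Ex\|e_R\|_2^2
\le2\rho|E|+3\rho q^{-m}\Big(\frac{|E|^2}q+q^m|E|\Big)
=5A+\frac{3A^2}{q^2}.
\]
The same arguments apply to $f_R$.

For a degenerate pair, $x\cdot y$ is one of at most two nonzero values. Lemma~\ref{lem-dot} and the identity $\rho q^m=q$ give
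\[
\rho^2Z\le\frac{2AB}q+2q\sqrt{AB}.
\]
Finally, $\tau(f_R,e_R)$ counts the degenerate pairs of $F\times E$ that lie in $R^\perp$. At most $2|F|$ pairs in $F\times E$ are linearly dependent, so
\[
\Ex\,\tau(f_R,e_R)\le6\rho^2Z+4B.
\]
Since $B\le AB/q$, the last estimate follows.
\end{proof}

We are ready to transfer Proposition~\ref{prop-3d} to all odd dimensions.

\begin{proof}[Proof of Theorem~\ref{thm-equi}]
In terms of $A$ and $B$, the expression in square brackets in the theorem is
\[
\eta=qA^{-\frac12}B^{-\frac14}+q^{\frac12}A^{-\frac12}+B^{-\frac14}+q^{-\frac12}.
\]
We always have $\delta(x,E)\le2$, so we may assume that $\eta\le1$. Then $A\ge q$ and $B\ge1$. Moreover,
\[
\frac1q\le\eta^2,
\qquad
\frac{q}{\sqrt{AB}}=\big(qA^{-\frac12}B^{-\frac14}\big)B^{-\frac14}\le\eta^2.
\]
The last estimate of Lemma~\ref{lem-mom} therefore yields
\begin{equation}\label{eq-deg}
\rho^2Z+\Ex\,\tau(f_R,e_R)\ll\eta^2AB.
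\end{equation}

\medskip
\noindent\textbf{Step 1: reduction to dimension three.}

For $x\in F$ and $t\in\F_q$, let $s_x(t)\in\{\pm1\}$ be the sign of
\[
|\{y\in E:\ x\cdot y=t\}|-\frac{|E|}q,
\]
with either choice when this number is zero. Put
\[
\phi_x(t)=s_x(t)-\frac1q\sum_{t'\in\F_q}s_x(t').
\]
Then $|\phi_x|\le2$, and every set $Y\subset S_a$ satisfies
\begin{equation}\label{eq-test}
\sum_{y\in Y}\phi_x(x\cdot y)
=\sum_{t\in\F_q}s_x(t)\Big(|\{y\in Y:\ x\cdot y=t\}|-\frac{|Y|}q\Big).
\end{equation}
Taking $Y=E$ gives
\[
\Sigma:=\sum_{x\in F}\sum_{y\in E}\phi_x(x\cdot y)=|E|\sum_{x\in F}\delta(x,E).
\]
The dot product of two vectors of $R^\perp$ depends only on their cosets modulo $R$. Taking $Y=E\cap R^\perp$ in \eqref{eq-test} therefore gives
\[
\Sigma_R:=\sum_{x\in F\cap R^\perp}\ \sum_{y\in E\cap R^\perp}\phi_x(x\cdot y)\le D(f_R,e_R).
\]

By Lemma~\ref{lem-prob}(ii), every pair that is not degenerate occurs in $\Sigma_R$ with probability exactly $p$. Consequently,
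\[
|\Ex\,\Sigma_R-p\Sigma|\le2\,\Ex\,\tau(f_R,e_R)+2pZ.
\]
Using $\frac89\rho^2\le p\le\rho^2$ and \eqref{eq-deg}, we conclude that
\begin{equation}\label{eq-red}
\frac1{|F|}\sum_{x\in F}\delta(x,E)
=\frac{\rho^2\Sigma}{AB}
\ll\frac{\Ex\,D(f_R,e_R)}{AB}+\eta^2.
\end{equation}

\medskip
\noindent\textbf{Step 2: averaging the three-dimensional estimate.}

We apply Proposition~\ref{prop-3d} in $R^\perp/R$ and take the expectation of each of its three terms. By H\"older's inequality and Lemma~\ref{lem-mom},
\begin{align*}
q\,\Ex\Big(\|f_R\|_1^{\frac12}\|f_R\|_2^{\frac12}\|e_R\|_2\Big)
&\le q\big(\Ex\|f_R\|_1^2\big)^{\frac14}\big(\Ex\|f_R\|_2^2\big)^{\frac14}\big(\Ex\|e_R\|_2^2\big)^{\frac12}\\
&\ll qB^{\frac12}\big(B^{\frac14}+B^{\frac12}q^{-\frac12}\big)\big(A^{\frac12}+Aq^{-1}\big)\\
&=AB\big(B^{-\frac14}+q^{-\frac12}\big)\big(qA^{-\frac12}+1\big)\\
&=\eta AB.
\end{align*}
The Cauchy--Schwarz inequality and Lemma~\ref{lem-mom} give $\Ex\big(\|f_R\|_1\|e_R\|_1\big)\ll AB$. Hence the second term has expectation $\ll q^{-1/2}AB\le\eta AB$. For the third term, the Cauchy--Schwarz inequality and \eqref{eq-deg} give
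\[
\Ex\Big[\big(\|f_R\|_1\|e_R\|_1\,\tau(f_R,e_R)\big)^{\frac12}\Big]
\ll(AB)^{\frac12}(\eta^2AB)^{\frac12}=\eta AB.
\]
Thus $\Ex\,D(f_R,e_R)\ll\eta AB$. Substituting this in \eqref{eq-red} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $F$ be the set of all $x\in S_a$ with $|\Delta_x(E)|<(1-\varepsilon)q$. We may assume that $F$ is nonempty. For $x\in F$, more than $\varepsilon q$ values are missing from $\Delta_x(E)$, and each of them contributes $\frac1q$ to $\delta(x,E)$. Hence $\delta(x,E)>\varepsilon$.

Apply Theorem~\ref{thm-equi} with $b=a$, and let $C$ be its constant. If $q_\varepsilon$ and $C_\varepsilon$ are large enough, then
\[
C\Big(\frac{q^m}{|E|}\Big)^{\frac12}+Cq^{-\frac12}\le\frac\varepsilon2.
\]
One of the other two terms in the square brackets must then exceed $\frac{\varepsilon}{4C}$. Therefore
\begin{equation}\label{eq-exc}
|F|\le\Big(\frac{4C}{\varepsilon}\Big)^4\max\Big\{\frac{q^{3m+1}}{|E|^2},\ q^{m-1}\Big\}.
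\end{equation}
Since $|E|\ge C_\varepsilon q^{m+1/3}$, the maximum is at most $|E|\max\{C_\varepsilon^{-3},C_\varepsilon^{-1}\}$. Thus $|F|\le\varepsilon|E|$ when $C_\varepsilon$ is sufficiently large.
\end{proof}

We close with two examples that limit possible improvements. Fix a totally isotropic subspace $R$ of dimension $m-1$. Each point of the sphere of radius $a$ in $R^\perp/R$ has $q^{m-1}$ preimages in $S_a$, and the distance between two preimages depends only on their images.

First, choose a non-degenerate plane in $R^\perp/R$ and a point $y$ in it with $Q(y)=a$. The rotation group of this plane is cyclic of order $q\pm1$, and it acts freely on the non-isotropic vectors of the plane. Let $g$ be a generator. For $N\le q-1$, the points $y,gy,\dots,g^{N-1}y$ are distinct, and all their dot products have the form $y\cdot g^jy$ with $0\le j<N$. Their preimage is a subset of $S_a$ with $Nq^{m-1}$ points and at most $N$ distances. So the exponent in Theorem~\ref{mainthm} cannot be lowered below $m$.

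Second, let $q\ge5$, and fix a point $x$ on the sphere of radius $a$ in $R^\perp/R$. Choose a set $T$ of $\frac{q-3}2$ values $t$ with $t^2\ne a^2$. Let $E$ be the preimage of
\[
\{y\in R^\perp/R:\ Q(y)=a,\ x\cdot y\in T\}.
\]
Each $t\in T$ gives a circle with $q\pm1$ points, so $|E|\gg q^{m+1}$. Nevertheless, each of the $q^{m-1}$ preimages of $x$ determines fewer than $\frac q2$ distances to $E$. So for $\varepsilon\le\frac12$ and sets of size comparable to $q^{m+1}$, the bound \eqref{eq-exc} on the number of exceptional pins is sharp up to a constant factor.

\end{document}
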